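\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}\newcommand{\bT}{\mathbf T}
\newcommand{\bN}{\mathbf N}\newcommand{\bZ}{\mathbf Z}
\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\newcommand{\Gal}{\operatorname{Gal}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\MT}{\mathrm{MT}}
\newcommand{\sms}{\mathrm{ss}}\newcommand{\ad}{\mathrm{ad}}\newcommand{\der}{\mathrm{der}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{hypR}{Hypothesis R}

\begin{document}
\title{Certain $\ell$-adic monodromy groups are Mumford--Tate groups}
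\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a smooth projective variety $X$ over a number field, and write $\bG_\ell$ for the connected monodromy group of its semisimplified $i$th $\ell$-adic cohomology. According to the Mumford--Tate conjecture, all the $\bG_\ell$ come from a single polarizable Hodge structure. When the roots of the $\bG_\ell$ are determined by their formal bi-characters, we construct a polarizable Hodge structure with the Hodge numbers of $H^i(X)$ whose Mumford--Tate group, together with its tautological representation, gives $\bG_\ell$ over $\Q_\ell$ for a set of primes of density one. Under Hui's type A hypothesis this holds for all large $\ell$. It then holds for all primes but at most one under a parity condition, and for every prime if the simple factors have even rank. We do not prove that this Hodge structure is that of $X$.
\end{abstract}
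\maketitle
\tableofcontents

\section{Introduction}

Fix a number field $K$, a smooth projective $K$-variety $X$, not necessarily connected, and a degree $i>0$ with Betti number $k>0$. Write $V_\ell$ for the semisimplification of $H^i_{\text{\'et}}(X_{\bar K},\Q_\ell)$ and
\[
\rho_\ell:\Gal_K\to\GL(V_\ell)
\]
for the Galois action. Let $\bG_\ell$ be the Zariski closure of its image. By a theorem of Serre we may enlarge $K$ so that every $\bG_\ell$ is connected, and we do so.

A \emph{pair} will mean a connected reductive group together with a faithful representation. If $V$ denotes the Hodge structure $H^i(X(\C),\Q)$, the Mumford--Tate conjecture implies isomorphisms of pairs
\begin{equation}\label{conj}
(\bG_\ell,V_\ell)\cong(\MT(V),V)\times_\Q\Q_\ell\qquad\text{for all }\ell.
\end{equation}
Thus the $\bG_\ell$ should have a common $\Q$-form, and this form should be generated over $\Q$ by a polarizable Hodge structure with prescribed Hodge numbers. We isolate this prediction.

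\begin{definition}
A \emph{Hodge model at $\ell$} is a polarizable $\Q$-Hodge structure $U$ of weight $i$, with the same Hodge numbers as $V$, such that $(\bG_\ell,V_\ell)\cong(\MT(U),U)\times_\Q\Q_\ell$.
\end{definition}

Common $\Q$-forms have been constructed in several situations. Larsen and Pink obtained one on a set of primes of density one for most absolutely irreducible systems \cite[Proposition 9.10]{LP92}. Pink studied such forms, and their Hodge cocharacters, for abelian varieties \cite{Pi98}. Hui \cite{Hui18} obtained a quasi-split form for all large $\ell$ under his \emph{Hypothesis A}: for one prime $\ell_0$, every simple factor of $\bG_{\ell_0,\C}$ has type $A_n$ with $n\in\{4,6\}$ or $n\ge9$, and $A_4$ occurs at most once. He asked about the representation and the remaining primes in \cite[Remark 5.8]{Hui18}, and returned to them under further hypotheses, including ordinariness, in \cite{Hui25}. Hui and Yu \cite{HY26} have recently found more type A cases in which the groups are conjugate over $\C$. The quasi-split form need not underlie a Hodge model: a unitary group of signature $(1,6)$, for instance, is not quasi-split.

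Recall from \cite{Hui18} that a \emph{formal bi-character} of a connected reductive group $\bH\subset\GL_{k,\C}$ is a chain $\bT^{\sms}\subset\bT\subset\GL_{k,\C}$, where $\bT$ is a maximal torus of $\bH$ and $\bT^{\sms}=(\bT\cap\bH^{\der})^\circ$. The following is a version of Hui's condition of invariance of roots. It concerns a set $\cL$ of primes.

\begin{hypR}
The set $\cL$ has Dirichlet density one. Whenever two subgroups of $\GL_{k,\C}$, each conjugate to some $\bG_{\ell,\C}$ with $\ell\in\cL$, share a formal bi-character $\bT^{\sms}\subset\bT$, they have the same roots in $X^*(\bT)$.
\end{hypR}

\noindent\textbf{Examples.} Hypothesis R holds in the following cases.
\begin{enumerate}[(a)]
\item Hypothesis A holds and $\cL$ is the set of all primes. See \cite[Corollary 2.13, Proposition 3.2, Theorem 3.8]{Hui18}.
\item For $\ell$ in a set $\cL$ of density one, $V_\ell$ is absolutely irreducible and $\bG_\ell$ has only factors of types $A$, $D$, $E$. Indeed, the formal character of a faithful irreducible representation determines the short roots \cite[\S4, Proposition]{LP90}.
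\item For one prime, $\bG_{\ell_0,\C}^{\der}$ is irreducible of type A and has none of these tensor factors: $\mathrm{Std}\otimes\mathrm{Std}$ for $A_1\times A_1$, an odd-dimensional representation of $A_1$, a self-dual representation of $A_2$ or $A_3$. By \cite[Theorem 1.8]{HY26}, case (b) then holds with $\cL$ the set of all primes.
\end{enumerate}

\medskip
Our first result allows all Lie types.

\begin{thm}\label{main1}
Assume Hypothesis R. There is a single Hodge structure that is a Hodge model at every sufficiently large $\ell\in\cL$ for which $\bG_\ell$ is quasi-split. These primes have density one.
\end{thm}

In type A we can also treat the small primes, where $\bG_\ell$ may be ramified or fail to be quasi-split. The relevant parity condition is the following.
\begin{enumerate}
\item[(P)] Each irreducible constituent $Y$ of $V_\ell\otimes\bar\Q_\ell$ with $Y\cong Y^\vee(-i)$ either has even multiplicity, or is acted on trivially by the centre of the simply connected cover of $\bG_\ell^{\der}$.
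\end{enumerate}
For $\ell\in\cL$ this does not depend on $\ell$, by Proposition \ref{datum}. It always holds for $X\sqcup X$.

\begin{thm}\label{main2}
Assume that Hypothesis R holds for the set of all primes and that the $\bG_\ell$ have type A, as in Examples (a) and (c).
\begin{enumerate}[(i)]
\item There is a Hodge structure that is a Hodge model at all sufficiently large $\ell$.
\item If (P) holds, there is a set of primes $\mathcal C$ of positive density with this property: for each $\ell_1\in\mathcal C$, some Hodge structure is a Hodge model at every prime $\ell\ne\ell_1$.
\item If every simple factor of $\bG_{\ell,\C}$ has even rank, some Hodge structure is a Hodge model at every prime.
\end{enumerate}
\end{thm}

It follows that (\ref{conj}) holds, at the primes in question, after an arbitrarily small change of the periods.

\begin{cor}\label{near}
The Hodge structures of Theorems \ref{main1} and \ref{main2} can be placed on the vector space $H^i(X(\C),\Q)$, arbitrarily close to the Hodge structure of $X$. If $i$ is odd, they can moreover be polarized by any given polarization of $V$.
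\end{cor}

Here is an outline of the proofs. We fix one place $v$ of $K$, above a prime $p$, and work in the group $\Lambda$ generated by its Frobenius eigenvalues. In \S3 we show that the groups $\bG_\ell$, including $\bG_p$, define one Galois-stable root datum on $\Lambda$. The Hodge filtration at $v$ supplies a cocharacter $\mu$, and weak admissibility shows that $\mu$ lies in no proper normal $\Q$-subgroup. In \S4 we use Poincar\'e duality to turn $\mu$ into a polarized real Hodge structure. In \S5 we glue the real and $\ell$-adic forms. Complex conjugation acts as $-1$ on the roots, so the obstruction to gluing has order at most two.

Frobenius tori are due to Serre \cite{Se81}, and the use of Hecke characters to control the bi-character is due to Hui \cite{Hui13}. The comparison of Frobenius slopes with Hodge cocharacters follows Serre and Pink \cite[\S3]{Pi98}; see also \cite{KW03}. For the relation between real forms and Mumford--Tate groups see \cite{GGK12,Pa16}.

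\begin{remark}
These results fall short of the Mumford--Tate conjecture, which would contain them. We do not identify the Hodge model with $V$. We cannot remove Hypothesis R, which fails for example for $\mathrm{Sp}_4\times\mathrm{Sp}_4$ in dimension $8$. Nor can we remove the prime $\ell_1$ in general. A general comparison of $\ell$-adic and Mumford--Tate groups appears to be invoked in the recent preprint \cite[\S8]{Is26}. We know no written proof of such a comparison and do not use one.
\end{remark}

\section{Background on the $\ell$-adic representations}

We view $\bar\Q$ inside $\C$ and write $c$ for complex conjugation. Frobenius elements are geometric.

\subsection{Frobenius eigenvalues}

\begin{thm}[\cite{De74}, \cite{Se81}, {\cite[\S1]{LP97}}]\label{serre}
\begin{enumerate}[(i)]
\item Let $u$ be a place of good reduction, of norm $q_u$. For $u\nmid\ell$, the characteristic polynomial $P_u$ of $\rho_\ell(\mathrm{Frob}_u)$ lies in $\Z[x]$ and does not depend on $\ell$. Its complex roots have absolute value $q_u^{i/2}$.
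\item The rank $r$ of $\bG_\ell$ does not depend on $\ell$. For a set of places $u$ of density one, the roots of $P_u$ generate a free abelian group of rank $r$.
\end{enumerate}
\end{thm}

The references state that the Frobenius torus is maximal. Freeness follows, since a maximal torus of a connected reductive group is its own centralizer.

Assume Hypothesis R from now on. The places $v$ with $K_v=\Q_p$ and $p\in\cL$ have density one. We fix one that has good reduction and satisfies Theorem \ref{serre}(ii). Let $\alpha_1,\dots,\alpha_k$ be the roots of $P_v$, with multiplicity, and let $\Lambda\subset\bar\Q^\times$ be the group they generate. It carries an action of $\Gal_\Q$. Put $\nu=p^i=\alpha_1\bar\alpha_1\in\Lambda$, and define $d:\Lambda\to\Z$ by $|\alpha|^2=p^{i\,d(\alpha)}$. Writing $\Lambda$ additively, we have
\begin{equation}\label{cc}
d(\alpha_j)=1,\qquad c\alpha=d(\alpha)\nu-\alpha,\qquad 2\sum_j\alpha_j=k\nu.
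\end{equation}

\subsection{The pairing}

\begin{lemma}\label{pairing}
There is a perfect $(-1)^i$-symmetric equivariant pairing $V_\ell\times V_\ell\to\Q_\ell(-i)$.
\end{lemma}

\begin{proof}
Poincar\'e duality and the hard Lefschetz theorem give such a pairing before semisimplification. We show by induction on the dimension that if a representation $E$ has one, then so does $E^{\sms}$. Let $Y\subset E$ be irreducible. If the pairing is nonzero on $Y$, then $E=Y\oplus Y^\perp$. Otherwise
\[
E^{\sms}\cong\bigl(Y\oplus Y^\vee(-i)\bigr)\oplus(Y^\perp/Y)^{\sms}.
\]
The first summand has a hyperbolic pairing of either sign, and $Y^\perp/Y$ inherits a perfect pairing.
\end{proof}

\subsection{The prime $p$}\label{cris}

The restriction of $V_p$ to $\Gal_{K_v}$ is crystalline \cite{Fa89}. Hence so is that of every representation of $\bG_p$, and $D_{\mathrm{cris}}$ is a $\Q_p$-valued fibre functor on $\mathrm{Rep}\,\bG_p$. Let $\bG'_p$ be its automorphism group and put $V_p'=D_{\mathrm{cris}}(V_p)$. The pair $(\bG_p',V_p')$ is the twist of $(\bG_p,V_p)$ by a $\bG_p$-torsor, and $D_{\mathrm{cris}}$ identifies $\mathrm{Rep}\,\bG_p$ with $\mathrm{Rep}\,\bG_p'$.

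The crystalline Frobenius is an element $\varphi\in\bG_p'(\Q_p)$. By \cite{Fa89,KM74}, its characteristic polynomial on $V_p'$ is $P_v$. The grading associated with the Hodge filtration defines a conjugacy class of cocharacters $\mu$ of $\bG'_p$ over $\bar\Q_p$. We use two of its properties.
\begin{enumerate}
\item[(H1)] The weight $a$ of $\mu$ on $V_p'$ has multiplicity $h^{a,i-a}(X)$.
\item[(H2)] If $\mu$ acts trivially on a $\Q_p$-representation of $\bG'_p$, then the eigenvalues of $\varphi$ on it are $p$-adic units.
\end{enumerate}
The first comes from the comparison with de Rham cohomology. The second holds because a weakly admissible module whose filtration jumps only at $0$ has all its slopes equal to $0$.

\subsection{Quasi-split primes}

\begin{thm}\label{qs}
The group $\bG_\ell$ is quasi-split for a set of primes of density one \cite[Theorem 3.17]{La95}. For all sufficiently large $\ell$, it is quasi-split if it has type A \cite{HL16}, \cite[Corollary 2.16]{Hui18}.
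\end{thm}

\section{$\ell$-independence of the root datum on $\Lambda$}

For $\ell\ne p$ put $(\bG'_\ell,V_\ell')=(\bG_\ell,V_\ell)$, and let $t_\ell$ be the semisimple part of $\rho_\ell(\mathrm{Frob}_v)$. Let $t_p$ be the semisimple part of $\varphi$. In either case let $\bT_\ell\subset\bG'_\ell$ be the Zariski closure of the group generated by $t_\ell$. Each embedding $\lambda:\bar\Q\to\bar\Q_\ell$ gives an isomorphism
\[
e_\lambda:X^*(\bT_\ell)\to\Lambda,\qquad \eta\mapsto\lambda^{-1}(\eta(t_\ell)).
\]
So $\bT_\ell$ is a torus of rank $r$, hence a maximal $\Q_\ell$-torus of $\bG'_\ell$. The map $e_\lambda$ is equivariant for $\Gal_{\Q_\ell}$, which acts on $\Lambda$ through $\lambda$. It sends the weights of $V'_\ell$ to $\alpha_1,\dots,\alpha_k$.

\subsection{The characters}

\begin{lemma}\label{ab}
The subgroup $e_\lambda(X^*(\bG_\ell'))$ of $\Lambda$ is independent of $\ell$ and $\lambda$.
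\end{lemma}

\begin{proof}
The groups $\bG_\ell$ and $\bG'_\ell$ have the same characters over $\bar\Q_\ell$. Let $\eta$ be one. It occurs in $V_\ell^{\otimes a}\otimes(V_\ell^\vee)^{\otimes b}\otimes\bar\Q_\ell$ for some $a,b$. So $\eta\circ\rho_\ell$ is Hodge--Tate, and it is therefore the $\lambda$-adic realization $\chi_\lambda$ of an algebraic Hecke character $\chi$ with values in $\bar\Q$ \cite[Chapter III]{Se98}.

Let $\lambda':\bar\Q\to\bar\Q_{\ell'}$ be another embedding. Let $\bH\subset\bG_{\ell'}\times\mathbb G_m$ be the Zariski closure over $\bar\Q_{\ell'}$ of the image of $(\rho_{\ell'},\chi_{\lambda'})$. Consider the closed condition on $(g,z)$ that $z$ be an eigenvalue of $g$ on $V_{\ell'}^{\otimes a}\otimes(V_{\ell'}^\vee)^{\otimes b}$. By compatibility it holds for the Frobenius elements at almost all places. By Chebotarev's theorem it holds on $\bH$. Taking $g=1$ shows that the surjection $\bH\to\bG_{\ell'}$ is an isomorphism. Hence $\chi_{\lambda'}=\eta'\circ\rho_{\ell'}$ for some character $\eta'$ of $\bG_{\ell'}$.

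The case $\ell'\ne p$ shows that $\chi$ is unramified at $v$. The Frobenius at $v$ acts by $\chi(v)$ in every realization of $\chi$, the crystalline ones included. Thus $e_\lambda(\eta)=\chi(v)=e_{\lambda'}(\eta')$. The lemma follows by symmetry.
\end{proof}

\subsection{The roots}

\begin{prop}\label{datum}
For $\ell\in\cL$, the root datum $\Psi=(\Lambda,R,\Lambda^\vee,R^\vee)$ obtained from $(\bG'_\ell,\bT_\ell)$ by means of $e_\lambda$ is independent of $\ell$ and $\lambda$. It is preserved by $\Gal_\Q$, and $c$ acts on $R$ as $-1$.
\end{prop}

\begin{proof}
Let $\bT\subset\GL_{k,\C}$ be the diagonal torus with character group $\Lambda$ and weights $\alpha_1,\dots,\alpha_k$. Choose an eigenbasis for $t_\ell$ with eigenvalues $\lambda(\alpha_1),\dots,\lambda(\alpha_k)$, and an isomorphism $\bar\Q_\ell\cong\C$. These turn $\bG'_\ell$ into a subgroup $\bH_\lambda\subset\GL_{k,\C}$, conjugate to $\bG_{\ell,\C}$, with maximal torus $\bT$. The torus $(\bT\cap\bH_\lambda^{\der})^\circ$ is the identity component of the common kernel of $e_\lambda(X^*(\bG'_\ell))$. By Lemma \ref{ab} it is independent of $\lambda$. By Hypothesis R, so is the set $R_\lambda$ of roots of $\bH_\lambda$.

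Every automorphism of $\Lambda$ that permutes the multiset of the $\alpha_j$ preserves the positive definite form $\sum_j\langle\alpha_j,y\rangle^2$ on $\Lambda^\vee$. So the reflections of each $\bH_\lambda$ are orthogonal for one fixed inner product, and the roots determine the coroots.

For $\sigma\in\Gal_\Q$ we have $R_{\lambda\sigma}=\sigma^{-1}R_\lambda$. Thus $\sigma$ preserves $R$. It preserves the inner product as well, and hence $R^\vee$. Finally, every root is a difference of two weights, so $d$ vanishes on $R$. Now (\ref{cc}) gives the last assertion.
\end{proof}

Let $W$ be the Weyl group of $\Psi$. Taking $\ell\neq p$, we see that $\nu$ is the multiplier of the pairing of Lemma \ref{pairing}. In particular it is fixed by $W$.

\subsection{The Hodge cocharacter}

Fix $\lambda_p:\bar\Q\to\bar\Q_p$. Conjugate $\mu$ into $\bT_p$ and regard it, through $e_{\lambda_p}$, as an element of $\Lambda^\vee$. By (H1), Hodge symmetry and (\ref{cc}),
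\begin{equation}\label{wt}
\langle\nu,\mu\rangle=i,\qquad\langle\alpha_j,\mu\rangle+\langle c\alpha_j,\mu\rangle=i.
\end{equation}

\begin{prop}\label{generate}
Let $M\subset\Lambda$ be a subgroup stable under $W$ and $\Gal_\Q$. If $\langle M,\mu\rangle=0$, then $M=0$.
\end{prop}

\begin{proof}
Take $m\in M$, and consider the irreducible $\bar\Q_p$-representation of $\bG'_p$ having $m$ as an extreme weight. Its weights lie in the convex hull of $Wm$, hence in $M\otimes\Q$. The same holds for its conjugates under $\Gal_{\Q_p}$. So $m$ is a weight of a $\Q_p$-representation on which $\mu$ is trivial. By (H2), $\lambda_p(m)$ is a unit.

As $M$ is Galois stable, $m$ is a unit at every place above $p$. All elements of $\Lambda$ are units at the other finite places, because the $\alpha_j$ are algebraic integers dividing $p^i$. The complex absolute values of $m$ are all equal, so they equal $1$ by the product formula. Hence $m$ is a root of unity. Since $\Lambda$ is torsion-free, $m$ is trivial.
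\end{proof}

\section{Forms of the pair}

\subsection{Inner twists}

Taken modulo $W$, the action of $\Gal_\Q$ on $\Psi$ defines a quasi-split $\Q$-group $\bG^*$. Over $\bar\Q$ it has a faithful representation $U^*$ with weights $\alpha_1,\dots,\alpha_k$, and the isomorphism class of $U^*$ is Galois invariant. Let $\bG^{\ad}$ be the adjoint group of $\bG^*$, and let $\bZ$ be the centre of the simply connected cover of $\bG^{\ad}$.

Let $F$ be $\Q$ or one of its completions. Call $\xi\in H^1(F,\bG^{\ad})$ \emph{admissible} if $U^*\otimes\bar F$ descends to an $F$-representation of the twist of $\bG^*_F$ by $\xi$. Such a descent is unique up to isomorphism, and we write $\cP_\xi$ for the resulting pair.

For an irreducible constituent of $U^*$ with highest weight $\omega$, let $m_\omega$ be its multiplicity and $F_\omega/F$ the field of definition of $\omega$. Let $\beta_\omega(\xi)$ be the image of $\xi$ under
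\[
H^1(F,\bG^{\ad})\to H^2(F,\bZ)\to H^2(F_\omega,\bZ)\xrightarrow{\ \omega\ }\mathrm{Br}(F_\omega).
\]

\begin{thm}[Tits \cite{Ti71}]\label{tits}
The class $\xi$ is admissible if and only if $m_\omega\beta_\omega(\xi)=0$ for every $\omega$.
\end{thm}

Tits's condition is that the index of $\beta_\omega(\xi)$ divide $m_\omega$, and over our fields the index equals the order. In particular the trivial class is admissible, so we regard $U^*$ as defined over $\Q$. By the Hasse principle for Brauer groups, a class over $\Q$ is admissible as soon as all its localizations are.

\begin{lemma}\label{twist}
Let $(\bH,E)$ be a pair over $F$. Suppose $\bH$ has a maximal $F$-torus whose root datum is $\Gal_F$-equivariantly isomorphic to $\Psi$, the weights of $E$ corresponding to the $\alpha_j$. Then $(\bH,E)\cong\cP_\xi$ for an admissible $\xi$, compatibly up to $W$ with the given identification.
\end{lemma}

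\begin{proof}
The isomorphism of root data comes from an isomorphism $f:\bG^*_{\bar F}\to\bH_{\bar F}$. It matches the two representations, since it matches their characters. For $\sigma\in\Gal_F$, the automorphism $f^{-1}\circ{}^\sigma\!f$ acts on $\Psi$ through $W$, so it is inner. These automorphisms form the required cocycle.
\end{proof}

\begin{cor}\label{local}
For each $\ell\in\cL$ there is an admissible $\xi_\ell\in H^1(\Q_\ell,\bG^{\ad})$ with $(\bG_\ell,V_\ell)\cong\cP_{\xi_\ell}$. If $\bG_\ell$ is quasi-split, then $\xi_\ell$ is trivial.
\end{cor}

\begin{proof}
Apply Proposition \ref{datum} and Lemma \ref{twist} to $(\bG'_\ell,V'_\ell)$. For $\ell=p$, compose with the inner twist of \S\ref{cris}. If $\bG_\ell$ has a Borel subgroup, then $\xi_\ell$ comes from a Borel subgroup of $\bG^{\ad}$. The latter has trivial $H^1$, because its torus quotient is an induced torus.
\end{proof}

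\subsection{The real form}

We describe a real Hodge structure by the action $h$ of $\C^\times$ that is $z^a\bar z^b$ on the $(a,b)$ component. A polarization is a real $(-1)^i$-symmetric form $\psi$ that is multiplied by $|z|^{2i}$ under $h(z)$ and satisfies $\psi(h(\sqrt{-1})x,x)>0$ for real $x\ne0$.

\begin{prop}\label{real}
There are an admissible class $\xi_\infty\in H^1(\R,\bG^{\ad})$, with pair $(\bH_\R,E_\R)$, and a Hodge structure $h:\C^\times\to\bH_\R(\R)$ on $E_\R$ with the following properties.
\begin{enumerate}[(i)]
\item Its Hodge cocharacter is $\mu$, and its Hodge numbers are those of $V$.
\item It is polarized by a form on which $\bH_\R$ acts with multiplier $\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(\bH,E)$ be the complex pair with maximal torus $\bT$, root datum $\Psi$ and weights $\alpha_j$. By Lemma \ref{pairing}, $E$ has a perfect $(-1)^i$-symmetric form $\psi$ with multiplier $\nu$. The cocharacter $d$ of $\bT$ is the inclusion of the scalars.

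Choose a maximal compact subgroup $\mathcal K\subset\bH(\C)$ containing that of $\bT(\C)$. Choose a $\mathcal K$-invariant Hermitian inner product $(\ ,\ )$ on $E$, linear in the first variable. Define an antilinear map $A$ by $\psi(x,y)=(x,Ay)$. Then
\[
Ag=\nu(g)^{-1}gA\quad(g\in\mathcal K),\qquad (x,A^2x)=(-1)^i(Ax,Ax).
\]
So $B=(-1)^iA^2$ is positive definite, and it commutes with $A$ and $\mathcal K$. The antilinear map $J=AB^{-1/2}$ satisfies
\begin{equation}\label{J}
J^2=(-1)^i,\qquad JgJ^{-1}=\nu(g)^{-1}g\quad(g\in\mathcal K),\qquad\psi(Jy,x)=(x,B^{1/2}y).
\end{equation}
The last form is Hermitian, which gives $\psi(Jx,Jy)=\overline{\psi(x,y)}$.

Conjugation by $J$ preserves $\mathcal K$ and $\mathcal K\cap\bT(\C)$, since these contain the scalars of modulus one. Hence it preserves their Zariski closures $\bH$ and $\bT$. For $t\in\mathcal K\cap\bT(\C)$ and $\alpha\in\Lambda$,
\[
\overline{\alpha(JtJ^{-1})}=\nu(t)^{d(\alpha)}\alpha(t)^{-1}.
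\]
By (\ref{cc}), the involution that $J$ induces on $\Lambda$ is therefore $c$.

Put $h(z)=\mu(z)\cdot J\mu(z)J^{-1}\in\bT(\C)$, which commutes with $J$. By (\ref{wt}), $h(z)$ acts on the weight $\alpha_j$ by $z^a\bar z^{\,i-a}$, where $a=\langle\alpha_j,\mu\rangle$. Hence $C=h(\sqrt{-1})$ satisfies $C^2=(-1)^i$ and $\nu(C)=1$.

It follows from (\ref{J}) that $C^{-1}J$ is an antilinear involution of $E$. It normalizes $\bH$ and $\bT$, induces $c$ on $\Lambda$, and commutes with $h$. So it defines a real pair $(\bH_\R,E_\R)$ for which $h$ and $\psi$ are real. Lemma \ref{twist} gives $\xi_\infty$, and (H1) gives (i). For nonzero $x\in E_\R$ we have $Cx=Jx$, so $\psi(Cx,x)=(x,B^{1/2}x)>0$. This proves (ii).
\end{proof}

\subsection{Prescribing local forms}

We need two results of Galois cohomology. Put $\Xi=X^*(\bZ)$. The Weyl group acts trivially on this finite group, so $c$ acts on it as $-1$, by Proposition \ref{datum}.

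\begin{thm}\label{coh}
\begin{enumerate}[(i)]
\item For a connected linear $\Q$-group $\bN$, the map $H^1(\Q,\bN)\to H^1(\R,\bN)$ is surjective \cite[Proposition 6.17]{PR94}.
\item For each place $w$ of $\Q$ there is a canonical map of pointed sets
\[
H^1(\Q_w,\bG^{\ad})\to\mathrm{Hom}(\Xi^{\Gal_{\Q_w}},\Q/\Z),
\]
which is bijective for finite $w$. A family of local classes, almost all trivial, comes from $H^1(\Q,\bG^{\ad})$ if and only if the restrictions of its images to $\Xi^{\Gal_\Q}$ have sum zero \cite[Theorem 1.2, Proposition 2.6]{Ko86}.
\end{enumerate}
\end{thm}

Let $\mathcal C$ be the set of primes that are unramified in the splitting field of $\bG^*$ and whose Frobenius class there contains $c$. It has positive density.

\begin{lemma}\label{aux}
Let $\ell_1\in\mathcal C$. If (P) holds, every class in $H^1(\Q_{\ell_1},\bG^{\ad})$ is admissible. If $\Xi$ has odd order, this set has one element.
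\end{lemma}

\begin{proof}
Put $F=\Q_{\ell_1}$, and embed $\bar\Q$ in $\bar F$ so that $\Gal_F$ acts on the based root datum through the group generated by $c$. By (\ref{cc}), $c$ sends a constituent $Y$ of $U^*$ to $Y^\vee\otimes\nu$. Let $\omega$ be the highest weight of $Y$.

If $Y\cong Y^\vee\otimes\nu$, then $\omega|_{\bZ}$ has order at most two, so $2\beta_\omega=0$. By (P), either $m_\omega$ is even or $\omega|_{\bZ}$ is trivial. In both cases $m_\omega\beta_\omega=0$.

Otherwise $F_\omega/F$ is quadratic and splits $\bG^*$. Under local duality, the restriction $H^2(F,\bZ)\to H^2(F_\omega,\bZ)$ is dual to the norm $1+c$ on $\Xi$, which is zero. So $\beta_\omega=0$. Theorem \ref{tits} now gives the first assertion.

The second assertion follows from Theorem \ref{coh}(ii), since $\Xi^{\Gal_F}$ is the $2$-torsion of $\Xi$.
\end{proof}

\section{Proofs of the theorems}

\subsection{From forms to Hodge structures}

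\begin{prop}\label{MT}
Let $\xi\in H^1(\Q,\bG^{\ad})$ be admissible with real component $\xi_\infty$, and write $\cP_\xi=(\bG,U)$. Then $U$ carries a polarizable Hodge structure with the Hodge numbers of $V$ and with Mumford--Tate group $\bG$.
\end{prop}

\begin{proof}
Identify $(\bG,U)_\R$ with the pair of Proposition \ref{real}, compatibly with the inner twistings. The character $\nu$ of $\bG$ is defined over $\Q$, being fixed by $W$ and $\Gal_\Q$. So the $(-1)^i$-symmetric forms on $U$ with multiplier $\nu$ form a $\Q$-vector space. Among its real points, those that polarize $h$ form a nonempty open set. Hence some rational form polarizes $h$. It also polarizes $ghg^{-1}$ for every $g$ in the identity component $\bG(\R)^+$.

We claim that a normal $\Q$-subgroup $\bN\subset\bG$ containing the image of $\mu$ equals $\bG$. Under the inner twisting, $\bN$ corresponds to a normal $\Q$-subgroup $\bN^*$ of $\bG^*$. Let $M\subset\Lambda$ be the character group of the image of a maximal torus in $\bG^*/\bN^*$. It is stable under $W$ and under the Galois action on the based root datum. So it is stable under the original action of $\Gal_\Q$ on $\Lambda$. It is also annihilated by $\mu$. By Proposition \ref{generate}, $M=0$. The connected reductive group $\bG^*/\bN^*$ thus has rank zero and is trivial.

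Now let $\bH$ be any proper $\Q$-subgroup of $\bG$. The $g\in\bG(\C)$ for which $g\mu g^{-1}$ factors through $\bH_\C$ form a Zariski closed set. This set is proper, by the claim applied to the intersection of all conjugates of $\bH$. Its intersection with $\bG(\R)^+$ is therefore nowhere dense. There are countably many $\bH$, so by Baire's theorem some $g\in\bG(\R)^+$ avoids all these sets. The Hodge structure $ghg^{-1}$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Let $\mathbf C$ be the centralizer of $\bG^*$ in $\GL(U^*)$. It is the unit group of a semisimple algebra, so $\bN=\bG^*\mathbf C$ is connected. The group $\bN$ consists of the linear maps that normalize $\bG^*$ and act on it by inner automorphisms, and $\bN/\mathbf C=\bG^{\ad}$. By Galois descent, the admissible classes over $F$ are exactly the images of the classes in $H^1(F,\bN)$.

Lift $\xi_\infty$ to $H^1(\R,\bN)$, and then to $H^1(\Q,\bN)$ by Theorem \ref{coh}(i). This gives an admissible $\xi\in H^1(\Q,\bG^{\ad})$ with real component $\xi_\infty$. By Proposition \ref{MT}, $\cP_\xi=(\MT(U),U)$ for a polarizable $U$ with the Hodge numbers of $V$.

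The localization of $\xi$ is trivial at all sufficiently large $\ell$. If moreover $\ell\in\cL$ and $\bG_\ell$ is quasi-split, then $\xi_\ell$ is trivial too, by Corollary \ref{local}. So $U$ is a Hodge model at $\ell$. These primes have density one by Theorem \ref{qs}. \qed

\subsection{Proof of Theorem \ref{main2}}

Part (i) follows from Theorems \ref{main1} and \ref{qs}.

For (ii), fix $\ell_1\in\mathcal C$. Corollary \ref{local} and Proposition \ref{real} give an admissible class $\xi_w$ at every place $w$ of $\Q$. By Theorem \ref{qs}, almost all of them are trivial. Every character of $\Xi^{\Gal_\Q}$ extends to $\Xi^{\Gal_{\Q_{\ell_1}}}$. So by Theorem \ref{coh}(ii) we can change the class at $\ell_1$ to make the sum of the invariants vanish. We obtain $\xi\in H^1(\Q,\bG^{\ad})$ with localization $\xi_w$ at every $w\ne\ell_1$.

By Lemma \ref{aux}, the localization at $\ell_1$ is admissible as well. Hence $\xi$ is admissible. By Proposition \ref{MT}, $\cP_\xi$ underlies a Hodge model at every $\ell\ne\ell_1$.

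For (iii), the order of $\Xi$ is the product of the integers $n+1$ over the simple factors $A_n$, so it is odd. Then $\bZ$ has no character of order two, and (P) holds. Construct $\xi$ as in (ii). By Lemma \ref{aux}, $H^1(\Q_{\ell_1},\bG^{\ad})$ has one element. So the localization of $\xi$ at $\ell_1$ is $\xi_{\ell_1}$, and we have a Hodge model at $\ell_1$ too. \qed

\begin{remark}
Since $c$ acts on $R$ as $-1$, it acts nontrivially on the Dynkin diagram of each factor $A_n$ with $n\ge2$. In the $A_6$ example of \cite[Remark 1.6]{Hui18}, this excludes the alternative in which only Chevalley groups occur, and it shows that the quadratic field in the other alternative is imaginary.
\end{remark}

\subsection{Proof of Corollary \ref{near}}

Transport $U$ to the vector space $V$ by a $\Q$-linear isomorphism. Its translates under $\GL(V)(\Q)$ are Hodge models at the same primes. This group is dense in $\GL(V)(\R)$, which acts transitively on the real Hodge structures with the given Hodge numbers. This proves the first assertion.

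If $i$ is odd, the polarizations of $U$ and $V$ are symplectic forms of the same rank, so we can choose the isomorphism to match them. Repeat the argument with $\mathrm{Sp}(V)$. Its rational points are dense in its real points, and the latter act transitively on the period domain. \qed

\begin{thebibliography}{GGK12}
\bibitem[De74]{De74} P. Deligne, \emph{La conjecture de Weil I}, Publ. Math. IH\'ES 43 (1974).
\bibitem[Fa89]{Fa89} G. Faltings, \emph{Crystalline cohomology and $p$-adic Galois representations}, in: Algebraic Analysis, Geometry, and Number Theory, Johns Hopkins Univ. Press, 1989.
\bibitem[GGK12]{GGK12} M. Green, P. Griffiths, M. Kerr, \emph{Mumford--Tate Groups and Domains}, Ann. of Math. Studies 183, 2012.
\bibitem[Hui13]{Hui13} C. Y. Hui, \emph{Monodromy of Galois representations and equal-rank subalgebra equivalence}, Math. Res. Lett. 20 (2013).
\bibitem[Hui18]{Hui18} C. Y. Hui, \emph{On the rationality of certain type A Galois representations}, Trans. Amer. Math. Soc. 370 (2018). Numbering follows the arXiv version.
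\bibitem[Hui25]{Hui25} C. Y. Hui, \emph{On the rationality of algebraic monodromy groups of compatible systems}, J. Eur. Math. Soc. 27 (2025).
\bibitem[HL16]{HL16} C. Y. Hui, M. Larsen, \emph{Type A images of Galois representations and maximality}, Math. Z. 284 (2016).
\bibitem[HY26]{HY26} C. Y. Hui, J. Yu, \emph{Determining representations from type A irreducible formal characters}, arXiv:2612.07125.
\bibitem[Is26]{Is26} \emph{Odd Ising periods and their algebraic relations}, arXiv:2612.33855.
\bibitem[KM74]{KM74} N. Katz, W. Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. 23 (1974).
\bibitem[KW03]{KW03} M. Kisin, S. Wortmann, \emph{A note on Artin motives}, Math. Res. Lett. 10 (2003).
\bibitem[Ko86]{Ko86} R. Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann. 275 (1986).
\bibitem[La95]{La95} M. Larsen, \emph{Maximality of Galois actions for compatible systems}, Duke Math. J. 80 (1995).
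\bibitem[LP90]{LP90} M. Larsen, R. Pink, \emph{Determining representations from invariant dimensions}, Invent. Math. 102 (1990).
\bibitem[LP92]{LP92} M. Larsen, R. Pink, \emph{On $\ell$-independence of algebraic monodromy groups in compatible systems of representations}, Invent. Math. 107 (1992).
\bibitem[LP97]{LP97} M. Larsen, R. Pink, \emph{A connectedness criterion for $\ell$-adic Galois representations}, Israel J. Math. 97 (1997).
\bibitem[Pa16]{Pa16} S. Patrikis, \emph{Mumford--Tate groups of polarizable Hodge structures}, Proc. Amer. Math. Soc. 144 (2016).
\bibitem[Pi98]{Pi98} R. Pink, \emph{$\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford--Tate conjecture}, J. Reine Angew. Math. 495 (1998).
\bibitem[PR94]{PR94} V. Platonov, A. Rapinchuk, \emph{Algebraic Groups and Number Theory}, Academic Press, 1994.
\bibitem[Se81]{Se81} J.-P. Serre, \emph{Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981}, in: \OE uvres IV, Springer, 2000.
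\bibitem[Se98]{Se98} J.-P. Serre, \emph{Abelian $\ell$-adic Representations and Elliptic Curves}, A K Peters, 1998.
\bibitem[Ti71]{Ti71} J. Tits, \emph{Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. 247 (1971).
\end{thebibliography}
\end{document}
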